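\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{cor}{Corollary}

\title[]{On Nonuniqueness for Electroconvection in Porous Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the unforced equation of electroconvection in porous media has a continuum of global solutions, smooth for positive times and obeying the energy equality, that start from the same arbitrarily small continuous charge. The threshold for uniqueness is the modulus of continuity $|\log r|^{-1/2}$.
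\end{abstract}
\maketitle

\section{Introduction}

A charged fluid is set in motion by the electric field of its own charges. When the fluid fills a thin porous layer, the model introduced by Abdo and Ignatova \cite{AI} consists of the conservation law for the surface charge density $\rho$,
\be\label{pde}
\pa_t\rho+u\cdot\na\rho+\La\rho=0,
\ee
and of Darcy's law for the incompressible velocity,
\be\label{darcy}
u=-\PP(\rho R\rho).
\ee
Here $\La=(-\Delta)^{1/2}$, $R=\na\La^{-1}$, $\PP$ is the Leray projector, and $-R\rho$ is the electric field in the layer. We work in $\R^2$, with
\be\label{data}
\rho(\cdot,0)=\rho_0.
\ee
The scaling $\rho(\lambda x,\lambda t)$ preserves the equation, and the spaces $L^\infty$ and $\dot B^{2/p}_{p,q}$ are critical.

Global weak solutions with the energy inequality were constructed in \cite{AI}. Unique solutions were obtained there locally in time for data in $H^2$, and globally for small data in $\dot B^{2/p}_{p,1}$, $p<\infty$. Related models are studied in \cite{CEIV,ACIL}. Abdo, Constantin, Ignatova, Lin and Nguyen \cite{ACILN} recently proved that every mean zero datum in $C^1(\mathbb T^2)$ has a unique global smooth solution. These results leave open whether the weak solutions are determined by their data, even when the data are small and bounded.

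In this paper we prove that they are not, and we locate the threshold. Theorem~\ref{nonuniq} provides a continuous initial charge, smooth away from one point, from which a continuum of global solutions emanates. Each solution is smooth for $t>0$, obeys the energy equality and the maximum principle, and attains the datum uniformly. The datum is as small as we wish in $L^1\cap L^\infty$ and in $\dot B^{2/p}_{p,q}$, for any given $q>2$ and all $p$. Thus the small data theory of \cite{AI} does not extend to these spaces. The datum has modulus of continuity
\be\label{modulus}
|\rho_0(x)-\rho_0(y)|\le \kappa\,\big|\log|x-y|\big|^{-1/2}
\ee
with a finite $\kappa$. Conversely, if $\rho_0\in L^\infty\cap H^{1/2}$ obeys \eqref{modulus} at short distances with $\kappa$ below an absolute constant, then bounded weak solutions are unique for a short time, however large $\rho_0$ is (Corollary~\ref{cor}). Both results concern the quantity
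\be\label{ray}
\mathcal R(\rho_0)=\limsup_{j\to\infty}\ \|\Delta_j\rho_0\|_{L^\infty}\sum_{i\le j}\|\Delta_i\rho_0\|_{L^\infty},
\ee
a Rayleigh number of the small scales. Uniqueness holds when it is small, and can fail when it is finite. A product of the same form appears in the first-contact criterion of \cite{ACILN}. We do not decide uniqueness for general data in $\dot B^{2/p}_{p,q}$ with $1<q\le2$.

Nonuniqueness for the inviscid porous media equation was obtained by convex integration in \cite{CFG}. In the energy class of dissipative equations, the instability scenario of Jia and \v Sver\'ak \cite{JS} was realized with a force for the Navier-Stokes and SQG equations \cite{ABC,MS}, and without a force, with computer assistance, for the Navier-Stokes equations \cite{HWY}. Coiculescu and Palasek \cite{CP} used lacunary data and a quadratic transfer from high to low frequencies to obtain distinct smooth solutions from large critical data. For other results in critical Besov spaces see \cite{CLY,F}. Hou, Qin, Song and Zhang \cite{HQSZ} constructed a continuum of unforced Leray-Hopf solutions by a cascade, selecting them through a prescribed terminal coordinate. We use both the lacunary transfer and this kind of selection. Layers at separated scales also drive the blow-up construction of \cite{CMZ}. Our solutions differ from those of \cite{CP,HQSZ} in that the datum is small in the norm controlled by the strongest a priori bound.

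The mechanism is as follows. The datum is a sum of thin layers of amplitudes $a_n\sim n^{-1/2}$ at scales $N^{-n}$. Their electric fields add up at the origin, where the $n$th layer feels an almost constant field of size $G_n\sim n^{1/2}$. This field acts as gravity, and $G_n\rho$ almost solves the critical porous media equation of \cite{CCGO} with an unstable stratification of large size $A\approx a_nG_n$. Before it diffuses away, the layer amplifies a small dipole of strength $d$ by a factor of about $e^A$. The resulting convection carries a flux of definite sign, which the next larger layer sees as a dipole of strength about $N^{-3}e^{2A}d^2$. This quadratic map has a repelling fixed point, at which the perturbation is exponentially small in $A$. The solutions correspond to the orbits that leave this point.

The sections are arranged as follows. Section~\ref{prelim} contains definitions and basic estimates, and section~\ref{uniq} the uniqueness theorem. In section~\ref{main} we state the nonuniqueness theorem and construct the datum. The linear instability is studied in section~\ref{linear}, and the passage from one scale to the next in section~\ref{transfer}. The solutions are constructed in section~\ref{construction}. Two propositions are proved in the appendices.

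\section{Preliminaries}\label{prelim}

We write $\|\cdot\|_p$ for the $L^p(\R^2)$ norm, $\widehat f(\xi)=\int fe^{-ix\cdot\xi}dx$, $D=-i\na$, $\jb{x}=(1+|x|^2)^{1/2}$, and $\delta_0$ for the Dirac mass. The homogeneous dyadic blocks $\Delta_j$ and the Besov spaces are those of \cite{AI,BCD}. We denote by $Q$ both the symbol $\xi_1^2/|\xi|^2$ and its multiplier. Then
\[
e_2\cdot\PP(fe_2)=Qf,\qquad \|\PP(fe_2)\|_2^2=(Qf,f).
\]

\begin{defi}
A bounded weak solution of \eqref{pde}--\eqref{data} on $[0,T]$ is a distributional solution $\rho\in L^\infty(0,T;L^2\cap L^\infty)\cap L^2(0,T;\dot H^{1/2})$, weakly continuous in $L^2$, such that
\be\label{energy}
\|\rho(t)\|_2^2+2\int_0^t\|\La^{1/2}\rho\|_2^2\,ds\le\|\rho_0\|_2^2,\qquad 0\le t\le T.
\ee
A regular solution on $[0,T)$ is a bounded solution which belongs to $C([0,T);L^2)$ and to $C^\infty((0,T);H^s)$ for all $s$.
\end{defi}

Regular solutions are bounded weak solutions, with equality in \eqref{energy}. When $\rho_0\in L^2\cap L^\infty$, the solutions of \cite[Theorem 1]{AI} are bounded weak solutions, because their approximations obey the maximum principle. For any bounded weak solution, $u\rho\in L^\infty_tL^2$, and so
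\be\label{weakrate}
\|\rho(t)-\rho_0\|_{H^{-1}}\le Ct.
\ee

We use the standard local theory (see \cite[Theorem 2 and Proposition 3]{AI}). Data in $H^3$ have a unique local solution, which continues as long as its $H^3$ norm is bounded, and whose $L^2$ and $L^\infty$ norms do not increase. Solutions bounded in $H^3$ depend continuously in $L^2$ on their data. The Kato-Ponce inequalities \cite{KP} give, for $s\ge1$,
\be\label{kp}
\frac d{dt}\|\rho\|_{H^s}^2+2\|\La^{1/2}\rho\|_{H^s}^2\le C_s\big(\|\na u\|_\infty+\|\na\rho\|_\infty(\|\rho\|_\infty+\|R\rho\|_\infty)\big)\|\rho\|_{H^s}^2.
\ee
Hence a bound in $H^3$, or in $C^{4/3}\cap L^2$, on a time interval yields bounds in all $H^s$ away from its initial point.

\begin{prop}\label{small}
Let $\rho_0\in L^2\cap L^\infty$ and $b_j=\|\Delta_j\rho_0\|_\infty$. Set
\[
\omega(t)=\sup_jb_j\min\{2^jt,(2^jt)^{-1}\}^{1/6},\qquad \Omega(t)=\omega(t)+\sum_jb_j\min\{1,(2^jt)^{-1}\}.
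\]
There is an absolute constant $c_1>0$ such that, if $\omega\Omega\le c_1$ on $(0,T)$, then there is a regular solution on $[0,T)$ with
\be\label{smallbounds}
\|R\rho(t)\|_\infty\le C\Omega(t),\qquad t\|\na\rho(t)\|_\infty\le C\omega(t).
\ee
In particular, we may take $T=\infty$ if $\|\rho_0\|_{\dot B^0_{\infty,\infty}}\|\rho_0\|_{\dot B^0_{\infty,1}}\le c_1/2$.
\end{prop}

The proof is given in Appendix A.

We measure dipoles at scale $\ell\ge1$ in the norms
\[
\|f\|_{X_\ell}=\|\jb{\ell D}^{-2}\jb{\ell D_1}^{-1}f\|_2,\qquad X=X_1.
\]
They obey $\|f\|_{X_\ell}\le\|f\|_X\le\|f\|_2$, $\|f\|_{H^{-3}}\le C\|f\|_X$ and $\|f(\ell\,\cdot)\|_X=\ell^{-1}\|f\|_{X_\ell}$. Splitting frequencies at $\lambda\ge1$ gives
\be\label{split}
\lambda\|f\|_{H^s}^2\le\|\La^{1/2}f\|_{H^s}^2+C\lambda^{13}\|f\|_X^2,\qquad s\in\{0,3\}.
\ee

\begin{lem}\label{dipole}
If $|\widehat f(\xi)|\le|\xi|(a+b|\xi|^{1/4})$, then $\|f\|_X\le C(a+b)$. If $F\in L^1$, then $\|\na\cdot F\|_{X_\ell}\le C\ell^{-2}\|F\|_1$. If in addition $\int F\,dx=\kappa e_2$ and $s\ge0$, then
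\be\label{dipapprox}
\|e^{-s\La}\na\cdot F-\kappa\pa_2\delta_0\|_{X_\ell}\le C\ell^{-2}\int\Big((s/\ell)^{1/4}+\min\{1,|x|/\ell\}^{1/4}\Big)|F|\,dx.
\ee
\end{lem}

\noindent\textbf{Proof:} The first claim holds because $\jb\xi^{-3/2}\jb{\xi_1}^{-2}$ is integrable. The others reduce to $\ell=1$ by scaling. They then follow from the first claim and
\[
|e^{-s|\xi|}e^{-ix\cdot\xi}-1|\le(s|\xi|)^{1/4}+2(1+|\xi|^{1/4})\min\{1,|x|\}^{1/4}.
\]

\section{Uniqueness of Weak Solutions}\label{uniq}

\begin{thm}\label{uniqthm}
There is an absolute constant $c_0>0$ with the following property. Let $0<\delta\le1$ and let $\rho_0\in L^\infty\cap H^\delta$ obey $\mathcal R(\rho_0)\le c_0\delta$. Then \eqref{pde}--\eqref{data} has a regular solution $\rho$ on some interval $[0,T)$. Every bounded weak solution with the same datum coincides with $\rho$ for as long as $\rho$ remains regular.
\end{thm}

\noindent\textbf{Proof:} We use the notation of Proposition~\ref{small}. The series $\sum_{i\le0}b_i$ converges because $\rho_0\in L^2$. Since $\mathcal R(\rho_0)$ is finite, $b_j\to0$ as $j\to\infty$, and so $\omega(t)\to0$ as $t\to0$. With $t=2^{-J}$, we have
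\[
\omega(t)\Omega(t)\le\sup_j2^{-|j-J|/6}\,b_j\Big(\sum_{i\le j}b_i+C\|b\|_{\ell^\infty}(1+|j-J|)\Big).
\]
Thus $\limsup_{t\to0}\omega\Omega\le\mathcal R(\rho_0)$, and Proposition~\ref{small} provides $\rho$ if $c_0<c_1$.

Let $\tilde\rho$ be a bounded weak solution. Set $\sigma=\tilde\rho-\rho$ and $v=-\PP(\sigma R\rho+\tilde\rho R\sigma)$. Let $\mathcal D(t)\ge0$ be the difference between the two sides of \eqref{energy} for $\tilde\rho$, and let $\mathcal E=\|\sigma\|_2^2+\mathcal D$. We test the equation for $\tilde\rho$ with $\rho$ and use the energy equality for $\rho$. This shows that $\mathcal E$ is locally absolutely continuous for $t>0$, with
\be\label{relative}
\mathcal E'=-2\|\La^{1/2}\sigma\|_2^2-2(v\cdot\na\rho,\sigma)\le2\|\na\rho\|_\infty\big(\|R\rho\|_\infty+\|\tilde\rho\|_\infty\big)\mathcal E.
\ee
If $c_0$ is small, then \eqref{smallbounds} bounds the right hand side by $\delta\mathcal E/(2t)$ for small $t$. On the other hand, \eqref{weakrate} and interpolation give
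\[
\|\tilde\rho(s)-\rho_0\|_2^2+\mathcal D(s)\le2(\rho_0-\tilde\rho(s),\rho_0)\le Cs^\delta\|\rho_0\|_{H^\delta},
\]
and similarly for $\rho$. Therefore $\mathcal E(t)\le C(t/s)^{\delta/2}s^\delta$ for small $s<t$. Letting $s\to0$, we find that $\mathcal E$ vanishes for small $t$. By \eqref{relative}, it vanishes as long as $\rho$ is regular.

\begin{cor}\label{cor}
The conclusion of Theorem~\ref{uniqthm} holds for $\rho_0\in L^\infty\cap H^{1/2}$ obeying \eqref{modulus} for all small $|x-y|$, provided $\kappa$ is less than an absolute constant.
\end{cor}

Indeed, $b_j\le C\kappa j^{-1/2}$ for large $j$, so that $\mathcal R(\rho_0)\le C\kappa^2$.

\section{Nonuniqueness of Weak Solutions}\label{main}

\begin{thm}\label{nonuniq}
Let $q>2$ and $\varepsilon>0$. There are a function $\rho_0$ and a time $T\in(0,\frac12)$ with the following properties.
\begin{enumerate}
\item The function $\rho_0$ is continuous, smooth away from the origin and rapidly decaying. It belongs to $H^s$ for all $s<1$, obeys \eqref{modulus} for $|x-y|\le\frac12$ with some $\kappa<\infty$, and
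\[
\|\rho_0\|_{L^p}+\|\rho_0\|_{\dot B^{2/p}_{p,q}}\le\varepsilon\qquad\text{for all }1\le p\le\infty.
\]
\item The problem \eqref{pde}--\eqref{data} has regular solutions $\rho^\tau$ on $[0,\infty)$, $\tau\in[\frac12,2]$, such that $\rho^\tau(t)\ne\rho^{\tau'}(t)$ whenever $\tau\ne\tau'$ and $0<t\le T$.
\item These solutions obey $\|\rho^\tau(t)\|_\infty\le\|\rho_0\|_\infty$ for all $t$, and
\[
\|\rho^\tau(t)-e^{-t\La}\rho_0\|_{\dot B^1_{2,1}}\le C|\log t|^{-1/2},\qquad 0<t\le T.
\]
In particular, they converge uniformly to $\rho_0$ as $t\to0$.
\end{enumerate}
\end{thm}

The proof is completed in section~\ref{construction}. It uses three large parameters, $A$, $L$ and an integer $G$, chosen in this order. We set
\[
K=\exp(A^{5/6}),\qquad M=\exp(A^{9/10}),\qquad N=M^2,\qquad I=[M^{-1},M].
\]
From now on $C$ denotes an absolute constant, and $C_A$, $C_L$ depend on the indicated parameter. We take $A$ so large that the finitely many inequalities of the form
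\[
A^C\le K,\qquad K^C\le M,\qquad M^C\le e^A
\]
used below are valid. We write $o(1)$ for a quantity bounded by some $\epsilon(A,L,G)$, uniformly in $t\in I$ and in the index $n$ below, where $\lim_{L\to\infty}\limsup_{G\to\infty}\epsilon=0$ for each $A$. Such a quantity is smaller than any prescribed positive function of $A$, once $L$ and then $G$ are large.

We fix smooth, even, nonnegative functions $\phi$ and $\tilde\chi$ on $\R$, supported in $1\le|m|\le2$ and in $|k|\le1$ respectively, with $\int\phi(m)|m|^{-1}dm=\int\tilde\chi\,dk=1$. Let $\chi(y)=\int\tilde\chi(k)e^{iky}dk$. A layer is the Schwartz function
\[
h_0(x)=\chi(x_1/L)\int\phi(m)\frac{\sin(mx_2)}m\,dm,
\]
and we write $h(\cdot,t)=e^{-t\La}h_0$. Let $G_j=(G^2+2Aj)^{1/2}$ for $j\ge0$. We set
\[
a_j=G_j-G_{j-1}\quad(j\ge1),\qquad a_j=G^{-2}\quad(-G^3<j\le0),
\]
and $a_j=0$ otherwise. The datum is
\be\label{rho0}
\rho_0(x)=\sum_ja_jh_0(N^jx).
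\ee
Note that $a_j=2A/(G_j+G_{j-1})$ for $j\ge1$. With $j_-=\max\{-j,0\}$, it follows that, for $n\ge1$ and all $j$,
\be\label{amp}
\begin{gathered}
\sum_{i\le n}a_i=G_n,\qquad a_j\le A/G,\qquad a_j\sum_{i<j}a_i\le A,\\
A\le G_na_n\le A+o(1),\qquad G_na_{n+j}\le2A(1+j_-).
\end{gathered}
\ee

We check property (1). Since $|h_0(x)|\le C_L\min\{|x|,|x|^{-1}\}$, we have
\be\label{tail}
\sum_{j\ge J}a_j|h_0(N^jx)|\le C_L\sup_{j\ge J}a_j.
\ee
So the series \eqref{rho0} converges uniformly, and $\|\rho_0\|_\infty\le C_LA/G$. Let $N^{-J-1}<|x-y|\le N^{-J}$ with $J\ge1$. We use \eqref{tail} for $j\ge J$, and the mean value theorem and \eqref{amp} for $j<J$. This gives $|\rho_0(x)-\rho_0(y)|\le C_La_J\le C_L(2A/J)^{1/2}$, which is \eqref{modulus}. The terms of \eqref{rho0} have lacunary spectra. Hence $\rho_0\in H^s$ for $s<1$, and
\[
\|\rho_0\|_{\dot B^{2/p}_{p,q}}\le C\|\rho_0\|_{\dot B^2_{1,q}}\le C_L\|a\|_{\ell^q},\qquad \|a\|_{\ell^q}^q\le G^{3-2q}+C_{A,q}G^{2-q}.
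\]
These norms are small when $G$ is large. Smoothness and decay away from the origin are clear. A final rescaling $\rho(\lambda x,\lambda t)$, with $\lambda$ large, makes the $L^1$ norm small and preserves the other assertions of the theorem. We omit it from the notation.

We construct the solutions near the background $\bar\rho=\rho^0+\rho^1$, where
\[
\rho^0=e^{-t\La}\rho_0,\qquad u^0=-\PP(\rho^0R\rho^0),\qquad \rho^1(t)=-\int_0^te^{-(t-s)\La}(u^0\cdot\na\rho^0)(s)\,ds.
\]
All these scalars are even in $x_1$, a symmetry that is preserved by \eqref{pde}--\eqref{darcy}.

Let $t_n=N^{-n}/M$. For $n\ge1$, we call the interval $[t_n,t_{n-1}]$ stage $n$. On it we use the variables
\be\label{rescale}
f_{(n)}(x,t)=G_nf(N^{-n}x,N^{-n}t),\qquad t\in I.
\ee
We write $\theta^0=\rho^0_{(n)}$ and $\theta^1=\rho^1_{(n)}$. The stratification $B=\pa_2\theta^0$ splits as $B=B_0+B_1$, where $B_0=G_na_n\pa_2h$ comes from the $n$th layer. Its flat limit is
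\[
B_\flat(x,t)=\int\mu_t(m)e^{imx_2}dm,\qquad \mu_t(m)=A\phi(m)e^{-t|m|}.
\]
We set
\[
\beta(t)=\int\mu_t\,dm,\qquad \gamma(t)=\exp\int_0^t\beta\,ds.
\]
Then $|B_\flat|\le\beta\le2Ae^{-t}$. The function $\gamma$ is increasing and bounded by $e^A$. It obeys $\gamma\le e^2$ for $t\le1/A$, and $\gamma\ge e^{A-1}$ for $t\ge\log A$.

\begin{prop}\label{background}
We have $\|\rho^1(t)\|_2\to0$ as $t\to0$. For $n\ge1$ and $t\in I$, the following hold.
\begin{enumerate}
\item $\|\theta^1\|_{\dot B^1_{2,1}}=o(1)$, and
\be\label{Bbounds}
\|B_0-\chi(x_1/L)B_\flat\|_\infty=o(1),\quad |B_0|\le CAe^{-t/2}\jb{x_2}^{-2},\quad \|B_1\|_\infty\le CA/N.
\ee
For every Lipschitz function $\lambda$ and $i=0,1$,
\be\label{comm}
\|[\lambda(D_1),B_i]\|_{L^2\to L^2}\le o(1)\operatorname{Lip}(\lambda).
\ee
\item Let $\rho$ be an $H^3$ solution and $\sigma=(\rho-\bar\rho)_{(n)}$. As long as $\|\sigma\|_{H^3}\le1$,
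\be\label{sigma}
\pa_t\sigma+\La\sigma=BQ\sigma+\na\cdot F+f,\qquad F=-v\sigma,\qquad\|f\|_2=o(1),
\ee
and
\be\label{H3}
\frac d{dt}\|\sigma\|_{H^3}^2+\|\sigma\|_{H^3}^2\le A^C\|\sigma\|_X^2+o(1).
\ee
Here $v$ is the divergence-free difference of the velocities of $\rho$ and $\bar\rho$. It obeys $\|v\|_{H^3}\le C\|\sigma\|_{H^3}$ and, for every $\varphi$,
\be\label{vapprox}
\|v+\PP(\varphi e_2)\|_2\le C\|\sigma-\varphi\|_2+o(1)\big(1+\|\jb x\varphi\|_2\big).
\ee
\end{enumerate}
\end{prop}

The proof is given in Appendix B. By \eqref{Bbounds}, there is an absolute constant $C_*$ such that
\be\label{beta1}
\|B\|_\infty\le\beta_1:=\beta+C_*A/N,\qquad \exp\int_s^t\beta_1\le2\,\frac{\gamma(t)}{\gamma(s)}\quad\text{for }s\le t\text{ in }I.
\ee

\section{Linear Instability of a Layer}\label{linear}

We first show that a dipole placed in the flat layer grows at almost the largest possible rate. Let $\Psi$ solve
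\be\label{Psi}
\pa_t\Psi+\La\Psi=B_\flat Q\Psi,\qquad\Psi(0)=\pa_2\delta_0,
\ee
and let $V=\PP(\Psi e_2)$. We set
\[
I_0=[M^{-1},2A^5],\qquad\Gamma=\int_{I_0}\|V\|_2^2\,dt.
\]
These objects depend only on $A$.

\begin{lem}\label{growth}
For $t>0$, we have $\|\Psi\|_X\le C\gamma$ and
\be\label{Psibounds}
\|\Psi\|_2\le CA^2\gamma t^{-2},\qquad\||x|\Psi\|_2+\||x|V\|_2\le CA^2\gamma t^{-1}.
\ee
Moreover,
\be\label{Psistart}
\|\Psi(M^{-1})-\pa_2\delta_0\|_X\le CM^{-1/4},\qquad\|\Psi(M^{-1})\|_{H^3}\le M^6,
\ee
and
\be\label{Gamma}
\frac{e^{2A}}K\le\Gamma\le\int_{I_0}\big(\|\jb x\Psi\|_2^2+\|\jb xV\|_2^2\big)dt\le A^Ce^{2A}.
\ee
\end{lem}

\noindent\textbf{Proof:} We write $\widehat\Psi=i\psi$. Then
\[
\mathcal L\psi:=\pa_t\psi+|\xi|\psi-\mu_t*(Q\psi)=0,\qquad\psi(\xi,0)=\xi_2,
\]
where the convolution acts in $\xi_2$. For each $\xi_1\ne0$, this equation is solved by iteration among functions of polynomial growth in $\xi_2$. Since $\mu_t\ge0$ and $Q\ge0$, a comparison principle holds in this class: if $|\mathcal Lz|\le\mathcal LZ$ and $|z|\le Z$ initially, then $|z|\le Z$.

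\textit{Step 1. Upper bounds.} Let
\[
\tilde\beta(t)=\int\mu_t(m)e^{t|m|/A}dm,\qquad Z(\xi,t)=\exp\Big(\int_0^t\tilde\beta\,ds-\frac{t|\xi|}A\Big).
\]
We have $\int_0^\infty(\tilde\beta-\beta)\,dt=A/(A-1)$, so $Z\le C\gamma e^{-t|\xi|/A}$. Also $\mu_t*Z\le\tilde\beta Z$, and therefore $\mathcal LZ\ge\frac12|\xi|Z$. Since $Q|\xi|\le|\xi_1|$, we obtain in the same way $\mathcal L(|\xi|Z)\ge0$. Thus $|\psi|\le|\xi|Z$.

Differentiating the equation in $\xi_i$ and using $|\na Q|\le|\xi|^{-1}$, we get
\[
|\mathcal L\pa_{\xi_i}\psi|\le(|\xi|+\tilde\beta)Z\le\mathcal L\Big[\Big(2+\int_0^t\tilde\beta\,ds\Big)Z\Big].
\]
Consequently,
\be\label{psi}
|\psi|\le C\gamma|\xi|e^{-t|\xi|/A},\qquad|\na_\xi\psi|\le CA\gamma e^{-t|\xi|/A}.
\ee
The function $\psi$ is even in $\xi_1$, so it is Lipschitz across $\xi_1=0$. The bound in $X$, the bounds \eqref{Psibounds} and the second bound in \eqref{Psistart} follow from \eqref{psi}, Lemma~\ref{dipole} and Plancherel's theorem. By Duhamel's formula, $|\psi-\xi_2|\le|\xi|((t|\xi|)^{1/4}+CAt)$ for $t\le1/A$, which gives the first bound in \eqref{Psistart}. We integrate the squares of \eqref{Psibounds} separately over $t\le1/A$ and $t\ge1/A$, and obtain the upper bound in \eqref{Gamma}.

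\textit{Step 2. Growth for a short time.} Fix $\xi_1\in[A^{1/2},2A^{1/2}]$ and let $z=\psi-\gamma\xi_2$. Since $\mu_t$ is even, $\mu_t*\xi_2=\beta\xi_2$, and so
\[
\mathcal Lz=-\gamma|\xi|\xi_2-\gamma\,\mu_t*\big((1-Q)\xi_2\big),\qquad z(\cdot,0)=0.
\]
We have $|(1-Q)\xi_2|\le\xi_2^2/\xi_1$ and $\mu_t*\xi_2^2\le\beta\xi_2^2+8A$. Hence
\[
|\mathcal Lz|\le CA^{1/2}\gamma(1+\xi_2^2)\le\mathcal L\big[CA^{1/2}\gamma\,t\,(1+\xi_2^2+8At)\big].
\]
At the time $t_*=A^{-4/5}$, this gives $|z|\le CA^{-1/10}\gamma$ for $\xi_2\in[1,2]$. On this rectangle of frequencies, $\psi\ge\gamma/2$ and $Q\ge1/2$. Therefore
\be\label{tstar}
\|V(t_*)\|_2\ge C^{-1}\gamma(t_*).
\ee

\textit{Step 3. Persistence of the growth.} We use logarithmic convexity, as in \cite{AN}. The function $y=\gamma^{-1}Q^{1/2}\Psi$ has norm $\|V\|_2/\gamma$ and solves $\pa_ty=\mathcal H(t)y$, where
\[
\mathcal H=Q^{1/2}B_\flat Q^{1/2}-\La-\beta
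\]
is symmetric. We have $|\pa_tB_\flat|\le\int|m|\mu_t\,dm=-\beta'$, so $\mathcal H'\ge0$. Thus $\Theta=\log\|y\|_2$ obeys
\[
\Theta'=\frac{(\mathcal Hy,y)}{\|y\|_2^2},\qquad\Theta''=\frac{(\mathcal H'y,y)}{\|y\|_2^2}+2\,\frac{\|\mathcal Hy\|_2^2\|y\|_2^2-(\mathcal Hy,y)^2}{\|y\|_2^4}\ge0
\]
wherever $y\ne0$. By \eqref{tstar} and convexity, $y$ does not vanish at any positive time. We know that $\Theta(t_*)\ge-C$, and \eqref{Psibounds} gives $\Theta(t_*/2)\le C\log A$. Hence
\[
\Theta(t)\ge-C\,(t/t_*)\log A\qquad\text{for }t\ge t_*.
\]
On $[\log A,1+\log A]$ this reads $\|V\|_2\ge\exp(A-CA^{4/5}\log^2A)$, which proves the lower bound in \eqref{Gamma}.

\medskip

Next we consider the true stratification $B$. For $s\le t$ in $I$, let $S(t,s)$ be the solution operator in $L^2$ of
\[
\pa_ty+\La y=BQy.
\]
By \eqref{beta1}, its norm is at most $2\gamma(t)/\gamma(s)$. The next lemma shows that the same rate holds in $X$, and that the amplification is transient.

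\begin{lem}\label{propagator}
For $f\in L^2$ and $\ell\in\{1,N\}$, we have
\be\label{BQ}
\|B_iQf\|_{X_\ell}\le\|B_i\|_\infty\|f\|_{X_\ell}+o(1)\|f\|_2,\qquad i=0,1,
\ee
and
\be\label{sharp}
\|S(t,s)f\|_X\le2\,\frac{\gamma(t)}{\gamma(s)}\|f\|_X+o(1)\|f\|_2.
\ee
If $t\ge A^5$, then
\be\label{transient}
\|S(t,s)f-e^{-(t-s)\La}f\|_{X_\ell}\le CAt^{-1/4}\|f\|_{X_\ell}+o(1)\|f\|_2.
\ee
\end{lem}

\noindent\textbf{Proof:} In this proof we omit errors of size $o(1)\|f\|_2$. By \eqref{comm},
\[
\|B_iQf\|_{X_\ell}\le\|\jb{\ell D_1}^{-3}B_iQf\|_2\le\|B_i\|_\infty\|\jb{\ell D_1}^{-3}Qf\|_2.
\]
Since $\jb{\ell\xi_1}^{-2}Q\le\jb{\ell\xi}^{-2}$, this proves \eqref{BQ}. The same argument applies to $B$. Then \eqref{sharp} follows from \eqref{beta1} and Gronwall's inequality.

We need a better bound at low horizontal frequencies. We claim that, if $k\le1$ and $\widehat f$ is supported in $|\xi_1|\le k$, then
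\be\label{lowk}
\|B_0(t)Qf\|_{X_\ell}\le CAe^{-t/2}k^{1/2}\|f\|_{X_\ell}.
\ee
Let $\lambda(\xi_1)=\min\{\xi_1^2,k^2\}$, $Q_k=\lambda(D_1)|D|^{-2}$ and $\tilde f=\jb{\ell D}^{-2}\jb{\ell D_1}^{-1}f$. Then $Q\jb{\ell D_1}^{-1}f=Q_k\tilde f+\ell^2\lambda(D_1)\tilde f$. We apply \eqref{comm} twice and use $\ell^2\jb{\ell\xi}^{-2}\le|\xi|^{-2}$. This gives
\[
\|B_0Qf\|_{X_\ell}\le\|B_0Q_k\tilde f\|_2+\|Q_kB_0\tilde f\|_2\le2\|B_0Q_k\|_{L^2\to L^2}\|f\|_{X_\ell}.
\]
The symbol of $Q_k$ obeys $\int Q_k^2\,d\xi_2\le Ck$. So $Q_k$ maps $L^2$ to $L^\infty_{x_2}L^2_{x_1}$ with norm at most $Ck^{1/2}$, and \eqref{lowk} follows from \eqref{Bbounds}.

Now fix $t\ge A^5$ and let $k=t^{-1/2}$. Let $\Pi$ be a piecewise linear cutoff in $\xi_1$, equal to $1$ for $|\xi_1|\le k/2$ and to $0$ for $|\xi_1|\ge k$. We split $y=S(\cdot,s)f$ into $y_1=\Pi y$ and $y_2=y-y_1$. Their source terms $\Pi BQy$ and $(1-\Pi)BQy$ equal $BQy_1$ and $BQy_2$, up to the omitted errors. The second source has spectrum in $|\xi_1|\ge k/2$, where $\La\ge k/2$. By \eqref{BQ}, \eqref{lowk} and Gronwall's inequality,
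\begin{align*}
\|y_1(t)-e^{-(t-s)\La}y_1(s)\|_{X_\ell}&\le\big(e^{CA(k^{1/2}+t/N)}-1\big)\|f\|_{X_\ell},\\
\|y_2(t)-e^{-(t-s)\La}y_2(s)\|_{X_\ell}&\le e^{-k(t-s)/2}\big(e^{\int_s^t\beta_1}-1\big)\|f\|_{X_\ell}.
\end{align*}
Since $t/N\le1/t$, the first factor is at most $CAt^{-1/4}$. If $s\le t/2$, the second factor is at most $2e^{A-t^{1/2}/4}\le1/t$. If $s\ge t/2$, it is at most $CA(e^{-t/2}+t/N)\le CA/t$. This proves \eqref{transient}.

\section{Transfer between Consecutive Scales}\label{transfer}

We define the strength of a dipole by
\[
d(\sigma)=-\int\sigma(x)\,x_2e^{-|x|^2}dx.
\]
This functional is bounded on $X$, and $d(\pa_2\delta_0)=1$. We set
\[
d_*=N^3/\Gamma,\qquad\eta=M^{-1/8},\qquad Y=e^{2A}d_*^2.
\]
By \eqref{Gamma},
\be\label{dstar}
M^5e^{-2A}\le d_*\le M^7e^{-2A},\qquad Y\le KN^3d_*.
\ee
Let $\mathcal C$ be the set of real functions $\sigma\in H^3$, even in $x_1$, such that
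\be\label{cone}
|d(\sigma)|\le2d_*,\qquad\|\sigma-d(\sigma)\pa_2\delta_0\|_X\le\eta d_*,\qquad\|\sigma\|_{H^3}\le M^{11}d_*.
\ee

\begin{prop}\label{stage}
Let $n\ge1$. Suppose that $\rho(t_n)$ is such that $\sigma=(\rho-\bar\rho)_{(n)}$ belongs to $\mathcal C$ at time $M^{-1}$, and let $d=d(\sigma(M^{-1}))$. Then the solution $\rho$ exists throughout stage $n$, and
\be\label{stagebound}
\|\sigma(t)\|_{H^3}\le M^{19}e^{-A},\qquad t\in I.
\ee
The state at the beginning of the next stage,
\[
\sigma'(x)=\frac{G_{n-1}}{G_n}\,\sigma(Nx,M),
\]
is even in $x_1$ and obeys the last two conditions in \eqref{cone}. Moreover,
\be\label{square}
\big|d(\sigma')-d^2/d_*\big|\le d_*/10.
\ee
\end{prop}

\noindent\textbf{Proof:} All the functions to which we apply Lemma~\ref{propagator} are bounded in $L^2$ by $C_A$. The resulting errors are therefore $o(1)$, and we absorb them without further comment.

\textit{Step 1. A rough bound.} As long as $\|\sigma\|_{H^3}\le1$, we have $(\na\cdot F,\sigma)=0$, so \eqref{sigma} and \eqref{beta1} give $\|\sigma\|_2\le3M^{11}\gamma d_*$. By \eqref{H3} and \eqref{dstar},
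\[
\|\sigma\|_{H^3}\le M^{12}\gamma d_*\le M^{19}e^{-A}<1.
\]
Thus the solution exists on $I$ and obeys \eqref{stagebound}. We also obtain
\be\label{Frough}
\|F\|_1+\|\na\cdot F\|_2\le C\|\sigma\|_{H^3}^2\le M^{32}e^{-A}\gamma d_*\le M^{32}d_*.
\ee

\textit{Step 2. Comparison with the linear solution.} The difference $w=\sigma-d\Psi$ solves
\[
\pa_tw+\La w=BQw+\na\cdot F+dB_1Q\Psi+f',\qquad f'=f+d(B_0-B_\flat)Q\Psi.
\]
We have $|B_0-B_\flat|\le o(1)\jb x$ by \eqref{Bbounds}, and $Q\Psi=V_2$. So $\|f'\|_2=o(1)$ by \eqref{Psibounds}. In view of \eqref{BQ} and Lemma~\ref{growth},
\[
\|B_1Q\Psi\|_X\le CA\gamma/N,\qquad\|B_1Q\Psi\|_2\le CA^3N^{-1}\gamma t^{-2}\le\eta e^A.
\]
For the last inequality we consider $t\le1/A$ and $t\ge1/A$ separately. At time $M^{-1}$, we have $\|w\|_X\le2\eta d_*$ and $\|w\|_2\le2M^{11}d_*$. We apply Duhamel's formula with \eqref{sharp}, Lemma~\ref{dipole} and \eqref{Frough}, and get
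\[
\|w(t)\|_X\le2\gamma(t)\big(2\eta+CM^{33}e^{-A}+CA/M\big)d_*+o(1)\le6\eta e^Ad_*.
\]
The last three terms in the equation for $w$ have total $L^2$ norm at most $3\eta e^Ad_*$. The $L^2$ energy inequality and \eqref{split} then give
\[
\frac d{dt}\|w\|_2^2+\|w\|_2^2\le A^C\|w\|_X^2+C\eta^2Y\le A^C\eta^2Y.
\]
Using also \eqref{vapprox} with $\varphi=d\Psi$, we conclude that
\be\label{close}
\|\sigma-d\Psi\|_2^2+\|v+dV\|_2^2\le A^C\eta^2Y,\qquad t\in I.
\ee

\textit{Step 3. The flux.} Let $\Phi=\int_I\|F\|_1dt$. We apply Duhamel's formula to \eqref{sigma} and use \eqref{transient} with $\ell=1$. This gives $\|\sigma(t)\|_X\le C(d_*+\Phi)$ for $t\ge A^5$. We integrate \eqref{H3} from time $A^5$, note that $e^{-A^5/2}\le d_*$, and obtain
\be\label{late}
\|\sigma(t)\|_{H^3}\le A^C(d_*+\Phi),\qquad 2A^5\le t\le M.
\ee
By \eqref{Frough}, $\Phi\le M^{33}d_*$. So the times outside $I_0$ contribute little to the flux:
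\be\label{lateflux}
\int_{2A^5}^M\|F\|_1dt\le M^{69}d_*^2\le\eta^2Y.
\ee
On $I_0$, which has length at most $2A^5$, we use \eqref{close} and \eqref{Gamma}. Recall that $F=-v\sigma$ and $(V_2,\Psi)=\|V\|_2^2$. Together with \eqref{lateflux}, the Cauchy-Schwarz inequality yields
\be\label{flux}
\Phi\le A^CY,\qquad\kappa:=\int_I\!\int F_2\,dx\,dt=d^2\Gamma+O(A^C\eta Y).
\ee
The component $F_1$ is odd in $x_1$, so its integral vanishes at each time.

The flux is also localized. Let $\varpi(x)=\min\{1,|x|/N\}^{1/8}$, so that $\varpi\le\min\{1,\eta^2\jb x\}$. Then
\[
\|\varpi\sigma\|_2\le2\eta^2d_*\|\jb x\Psi\|_2+\|\sigma-d\Psi\|_2,\qquad\|\varpi v\|_2\le2\eta^2d_*\|\jb xV\|_2+\|v+dV\|_2.
\]
By \eqref{Gamma}, \eqref{close} and \eqref{lateflux},
\be\label{localized}
\int_I\!\int\varpi^2|F|\,dx\,dt\le A^C\eta^2Y.
\ee

\textit{Step 4. The outgoing dipole.} We apply Duhamel's formula to \eqref{sigma} once more, now using \eqref{transient} with $t=M$ and $\ell=N$. Since $M^{-1/4}=\eta^2$, Lemma~\ref{dipole} gives
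\[
\Big\|\sigma(M)-\int_Ie^{-(M-s)\La}\na\cdot F(s)\,ds\Big\|_{X_N}\le Cd_*+CA\eta^2N^{-2}\Phi.
\]
We have $((M-s)/N)^{1/4}\le\eta^2$. Therefore \eqref{dipapprox}, \eqref{flux}, \eqref{localized} and \eqref{dstar} imply
\[
\|\sigma(M)-\kappa\pa_2\delta_0\|_{X_N}\le Cd_*+A^C\eta^2N^{-2}Y\le K^2\eta^2Nd_*.
\]
We rescale, using $(\pa_2\delta_0)(Nx)=N^{-3}\pa_2\delta_0(x)$ and $G_{n-1}/G_n=1+o(1)$, and get
\be\label{out}
\|\sigma'-N^{-3}\kappa\,\pa_2\delta_0\|_X\le2K^2\eta^2d_*.
\ee
By \eqref{flux}, $N^{-3}\kappa=d^2/d_*+O(K^2\eta d_*)$. Applying the functional $d(\cdot)$ to \eqref{out}, we obtain \eqref{square} and
\[
\|\sigma'-d(\sigma')\pa_2\delta_0\|_X\le CK^2\eta^2d_*\le\eta d_*.
\]
Finally, \eqref{late}, \eqref{flux} and \eqref{dstar} give
\[
\|\sigma'\|_{H^3}\le N^2\|\sigma(M)\|_{H^3}\le A^CKN^5d_*\le M^{11}d_*.
\]
This completes the proof of Proposition~\ref{stage}.

\section{Construction of the Solutions}\label{construction}

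\noindent\textbf{Proof of Theorem~\ref{nonuniq}:} Property (1) was verified in section~\ref{main}.

\textit{Step 1. Solutions through finitely many stages.} We call a crossing a path in $\mathcal C$, continuous in $L^2$, along which $d(\cdot)$ goes from $d_*/2$ to $2d_*$ and stays between these two values. By \eqref{Psistart}, a segment of multiples of $\Psi(M^{-1})$ is a crossing.

The map $\sigma(M^{-1})\mapsto\sigma'$ of Proposition~\ref{stage} is continuous in $L^2$, because the solutions are bounded in $H^3$. By \eqref{square}, it sends the endpoints of a crossing to states with $d<d_*/2$ and $d>2d_*$ respectively. The image satisfies the other conditions defining $\mathcal C$. Hence it contains a crossing.

We start from a crossing at time $t_n$ and apply this remark to the stages $n,n-1,\dots,2$. We obtain a crossing at time $t_1$. Given $\tau\in[\frac12,2]$, we choose on it a point with $d=\tau d_*$, and we run stage $1$. The result is a solution $\rho_n^\tau$ on $[t_n,t_0]$ which obeys \eqref{stagebound} on each of the stages $1,\dots,n$, and
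\be\label{label}
d\big((\rho_n^\tau-\bar\rho)_{(1)}(M^{-1})\big)=\tau d_*.
\ee

\textit{Step 2. Passage to the limit.} On compact subintervals of $(0,t_0]$, the solutions $\rho_n^\tau$ are bounded in $H^3$ and their time derivatives are bounded in $H^2$. A subsequence therefore converges weakly in $H^3$, at every time, to a function $\rho^\tau$. Then $\rho_n^\tau$ and $R\rho_n^\tau$ converge locally uniformly in $x$, and so the velocities converge weakly to the velocity of $\rho^\tau$. Thus $\rho^\tau$ solves \eqref{pde}--\eqref{darcy} on $(0,t_0]$. It obeys \eqref{label}, and it obeys \eqref{stagebound} on every stage. By \eqref{kp}, it is smooth for $t>0$.

The norm of $\dot B^1_{2,1}$ is scale invariant, up to constants, and is controlled by that of $H^3$. Hence \eqref{stagebound} and Proposition~\ref{background} give, on stage $n$,
\be\label{limit}
\|\rho^\tau-\rho^0\|_{\dot B^1_{2,1}}\le\frac{CM^{19}e^{-A}+o(1)}{G_n},\qquad\|\rho^\tau-\bar\rho\|_2\le N^{-n}.
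\ee
It follows that $\rho^\tau(t)\to\rho_0$ in $L^2$ and uniformly as $t\to0$. Since $G_n^2\ge2An$, we obtain the estimate in (3), with $T=t_1$. The maximum principle holds from every positive time, and therefore from time zero.

If $\rho^\tau(t)=\rho^{\tau'}(t)$ for some $t\in(0,t_1]$, then the two solutions agree at $t_1$ by uniqueness in $H^3$. In that case $\tau=\tau'$ by \eqref{label}.

\textit{Step 3. Global continuation.} At time $t_0=1/M$, the layers with $j\ge1$ have diffused away. We have $\|h(t)\|_{\dot B^0_{\infty,1}}\le Ce^{-t/2}$ by \eqref{hbound} below, and the spectra of the layers are lacunary. By \eqref{limit} and the embedding $\dot B^1_{2,1}\subset\dot B^0_{\infty,1}$,
\[
\|\rho^\tau(t_0)\|_{\dot B^0_{\infty,1}}\le CG,\qquad\|\rho^\tau(t_0)\|_{\dot B^0_{\infty,\infty}}\le\frac CG\big(G^{-1}+Ae^{-M/2}+M^{19}e^{-A}+o(1)\big).
\]
The product of these norms is less than $c_1/2$. Proposition~\ref{small} provides a global regular solution starting from $\rho^\tau(t_0)$. By Theorem~\ref{uniqthm}, it coincides with the smooth continuation of $\rho^\tau$ past $t_0$. Theorem~\ref{nonuniq} is proved.

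\section{Appendix A}

\noindent\textbf{Proof of Proposition~\ref{small}:} We may assume $\rho_0\ne0$. We first consider the smooth solution with datum $e^{-\epsilon\La}\rho_0$, whose dyadic blocks are bounded by $b_j$. We denote by $[\cdot]_\alpha$ the H\"older seminorm, which is equivalent to the norm of $\dot B^\alpha_{\infty,\infty}$ for $0<\alpha<1$.

We use the frequency localized maximum principle of \cite{WZ}, whose short proof we recall. Let $\varphi$ be a real Schwartz function of integral one with spectrum near the origin, and let $\varphi_j=4^j\varphi(2^j\cdot)$. Then $\varphi_j*\Delta_j\rho=0$ and $|\varphi_j(y)|\le C2^{-j}|y|^{-3}$. At a maximum point $x$ of $f=\pm\Delta_j\rho$,
\[
f(x)=\int\varphi_j(y)\big(f(x)-f(x-y)\big)dy\le C2^{-j}\La f(x).
\]
Let $k_j$ be the kernel of $\Delta_j$. Since $\na\cdot u=0$,
\[
\Delta_j(u\cdot\na\rho)-u\cdot\na\Delta_j\rho=\int\na k_j(y)\cdot\big(u(x-y)-u(x)\big)\big(\rho(x-y)-\rho(x)\big)dy.
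\]
This is bounded by $C2^{j(1-2\alpha)}[u]_\alpha[\rho]_\alpha$, and $[u]_\alpha\le C\|\rho\|_{\dot B^0_{\infty,1}}[\rho]_\alpha$. As in \cite{CW}, we obtain for $\alpha\in\{\frac13,\frac23\}$ and $t'<t$
\be\label{block}
\|\Delta_j\rho(t)\|_\infty\le e^{-c2^j(t-t')}\|\Delta_j\rho(t')\|_\infty+C\int_{t'}^te^{-c2^j(t-s)}2^{j(1-2\alpha)}\|\rho\|_{\dot B^0_{\infty,1}}[\rho]_\alpha^2\,ds.
\ee

Suppose that, for $s\le t$,
\be\label{boot}
\|\rho(s)\|_{\dot B^0_{\infty,1}}\le C_1\Omega(s),\qquad s^{1/3}[\rho(s)]_{1/3}\le C_1\omega(s).
\ee
If $C_1\ge2$, this is true for small $t$, because the solution is smooth and $\omega(s)\ge c(\rho_0)s^{1/6}$ for $s\le1$. We use \eqref{block} with $\alpha=\frac13$ and $t'=0$, together with $\omega\Omega\le c_1$ and $\omega(s)\le(t/s)^{1/6}\omega(t)$. This gives
\be\label{block2}
\|\Delta_j\rho(t)\|_\infty\le b_je^{-c2^jt}+CC_1^3c_1\,\omega(t)\min\{(2^jt)^{1/3},(2^jt)^{-2/3}\}.
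\ee
Thus \eqref{boot} holds at time $t$ with $C+CC_1^3c_1$ in place of $C_1$. We choose $C_1$ large and then $c_1$ small. By continuity, \eqref{boot} and \eqref{block2} persist as long as the solution exists and $t<T$.

From \eqref{block2} we also get $t^{2/3}[\rho(t)]_{2/3}\le C\omega(t)$. A second application of \eqref{block}, with $\alpha=\frac23$ and $t'=t/2$, yields
\[
\|\Delta_j\rho(t)\|_\infty\le C\omega(t)\min\{(2^jt)^{-2/3},(2^jt)^{-4/3}\}.
\]
This and \eqref{boot} give \eqref{smallbounds}, as well as a bound in $C^{4/3}$ on compact subintervals of $(0,T)$. By \eqref{kp}, the solution exists on $[0,T)$ and is bounded in every $H^s$ on such subintervals, uniformly in $\epsilon$.

We let $\epsilon\to0$ along a subsequence. The limit obeys \eqref{weakrate} and $\|\rho(t)\|_p\le\|\rho_0\|_p$ for $p=2,\infty$. It therefore attains $\rho_0$ strongly in $L^2$, and it is a regular solution.

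\section{Appendix B}

\noindent\textbf{Proof of Proposition~\ref{background}:} All derivatives below have order at most $10$.

\textit{Step 1. The layers.} We have
\be\label{hformula}
\pa_2h(x,t)=\iint\tilde\chi(k)\phi(m)e^{-t(m^2+k^2/L^2)^{1/2}}e^{i(kx_1/L+mx_2)}dk\,dm,
\ee
with similar formulas for $h$ and $Rh$. In the variables $y=(x_1/L,x_2)$,
\be\label{hbound}
e^{t/2}h,\quad e^{t/2}R_2h,\quad e^{t/2}LR_1h\quad\text{are bounded in the Schwartz class,}
\ee
uniformly in $L\ge1$ and $t\ge0$. Also $Rh_0(0)=e_2+O(L^{-1})$, by the normalization of $\phi$. In the variables \eqref{rescale},
\[
\theta^0(x,t)=\sum_jG_na_{n+j}\,h(N^jx,N^jt).
\]
We sum the layers using \eqref{amp}. For $0<t\le M$ and $l>2/p$, we get
\be\label{theta0}
\|\na^l\theta^0(t)\|_p\le CAL^{1/p}t^{2/p-l}.
\ee
Here and below only finitely many values of $p$ are used. For $t\in I$, the terms with $j\ge1$ are exponentially small in $N^j/M$. So, for $t\in I$ and $l\ge1$,
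\be\label{theta0I}
\|\na^l\theta^0\|_\infty+\|\na^lR\theta^0\|_\infty\le CA,\qquad\|\pa_1\theta^0\|_\infty\le CA/L,\qquad\|B_1\|_\infty\le CA/N.
\ee
By dominated convergence of the series, $\na\theta^0\to0$ as $|x|\to\infty$, at a rate that depends only on $A$ and $L$. The remaining bounds in \eqref{Bbounds} follow from \eqref{hformula}, \eqref{hbound} and \eqref{amp}. Formula \eqref{hformula} also gives $\|\xi_1\widehat{B_i}\|_1\le CA/L$, which implies \eqref{comm}.

Let $g^0=G_n^{-2}R\theta^0$. Because $\sum_{j\le n}a_j=G_n$, we have $\|g^0\|_\infty\le C$. Moreover, $|Rh(0,t)-Rh_0(0)|\le Ct$, so \eqref{amp} gives $|g^0(0,t)-Rh_0(0)|\le C_AG^{-2}$ on $I$. With \eqref{theta0I},
\be\label{g0}
|g^0(x,t)-e_2|\le CL^{-1}+C_AG^{-2}\jb x,\qquad t\in I.
\ee
In contrast, $G_n^{-2}\|\theta^0\|_\infty\le\|\rho_0\|_\infty/G=o(1)$.

\textit{Step 2. The velocity of the layers.} In the original variables, $u^0(x,t)=\sum_jU_j(N^jx,N^jt)$, where
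\[
U_j=-a_j\sum_{i<j}a_i\,\PP W_{j-i}-a_j^2\,\PP(hRh)
\]
and
\[
W_l(x,t)=h(x,t)\,Rh(N^{-l}x,N^{-l}t)+h(N^{-l}x,N^{-l}t)\,Rh(x,t).
\]
For $l\ge1$, the spectrum of $W_l$ lies in $|\xi_1|\le2/L$, $\frac12\le|\xi_2|\le3$. By \eqref{hbound}, the first component of $W_l$ carries a factor $L^{-1}$. The entries of $\PP$ that act on the second component contain a factor $\xi_1$. Therefore $Le^{t/2}\PP W_l$ is bounded in the Schwartz class in $y$, uniformly in $l$, $L$ and $t$.

The derivatives of $\PP(hRh)$ are bounded by $C_Le^{-t}\jb x^{-2}$, and $C_La_j^2\le1/L$ when $G$ is large. By \eqref{amp},
\[
|\na^lU_j(x,t)|\le CAL^{-1}e^{-t/2}\jb y^{-2}.
\]
Since $h$ is odd in $x$, so is $U_j$. Hence $|U_j|\le CAL^{-1}\min\{|x|,1,L^2|x|^{-2}\}$. Summing over $j$, we find
\be\label{u0}
\|u^0\|_\infty\le CAL^{-1}\log L,\qquad\|\na^lu^0(t)\|_p\le CAL^{1/p-1}t^{2/p-l}\quad(p>1,\ l>2/p).
\ee
These bounds are scale invariant, so they also hold for $u^0(N^{-n}x,N^{-n}t)$, which we again call $u^0$.

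\textit{Step 3. The corrector.} We have
\[
\|u^0\cdot\na\rho^0(t)\|_2\le Ct^{-1/2}\|u^0\|_\infty\|\rho_0\|_{H^{1/2}},
\]
so $\|\rho^1(t)\|_2\to0$ as $t\to0$. In the variables \eqref{rescale}, the bounds \eqref{theta0} and \eqref{u0} give
\[
\|\na^l(u^0\cdot\na\theta^0)(s)\|_p\le C_AL^{1/p-1}(\log L)\,s^{2/p-l-1},\qquad l+1>2/p,\quad0<s\le M.
\]
Here we apply H\"older's inequality to the product $\na^iu^0\,\na^{l+1-i}\theta^0$ with the exponents $p(l+1)/i$ and $p(l+1)/(l+1-i)$. For $(l,p)=(0,4)$ and $(l,p)=(1,\frac43)$, the singularity is $s^{-1/2}$, which is integrable. We split the integral that defines $\theta^1$ at $s=t/2$. On the first half, we put the extra derivatives on the semigroup. For $t\in I$, this yields
\be\label{theta1}
\|\theta^1\|_{W^{5,4}}\le C_AL^{-3/4}\log L,\qquad\|\na\theta^1\|_{W^{5,4/3}}\le C_AL^{-1/4}\log L.
\ee
In particular, $\theta^1$ and $R\theta^1$ are $o(1)$ in $W^{4,\infty}$, $\na\theta^1$ is $o(1)$ in $H^4$, and $\theta^1$ is $o(1)$ in $\dot B^1_{2,1}$. This completes the proof of (1).

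Let $\bar\theta=\theta^0+\theta^1$ and $g=G_n^{-2}R\bar\theta$. For $t\in I$, the field $g$ obeys \eqref{g0}, and
\be\label{coeff}
\|g\|_{W^{4,\infty}}\le C,\qquad G_n^{-2}\|\bar\theta\|_{W^{4,\infty}}=o(1),\qquad\|\na\bar\theta\|_{W^{3,\infty}}\le CA.
\ee
The velocity of $\bar\rho$ is $\bar u=u^0+u^1$, with $u^1=-\PP(\theta^1g+G_n^{-2}\theta^0R\theta^1)$. Thus $\|u^1\|_{W^{4,4}}\le C\|\theta^1\|_{W^{4,4}}$ and $\|\bar u\|_{W^{3,\infty}}=o(1)$. The residual is
\[
r=\pa_t\bar\theta+\La\bar\theta+\bar u\cdot\na\bar\theta=u^1\cdot\na\theta^0+\bar u\cdot\na\theta^1.
\]
By \eqref{theta0} with $p=4$ and \eqref{theta1}, we have $\|r\|_{H^3}\le C_AL^{-1/2}\log L+o(1)=o(1)$.

\textit{Step 4. The perturbation.} The function $\sigma$ solves
\be\label{full}
\pa_t\sigma+\La\sigma+(\bar u+v)\cdot\na\sigma+v\cdot\na\bar\theta+r=0,\qquad v=-\PP(\sigma g)-G_n^{-2}\PP\big((\bar\theta+\sigma)R\sigma\big).
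\ee
Let $\|\sigma\|_{H^3}\le1$. By \eqref{coeff}, $\|v\|_{H^3}\le C\|\sigma\|_{H^3}$, and the last term in $v$ is $o(1)$ in $L^2$. Writing
\[
\sigma g-\varphi e_2=(\sigma-\varphi)g+\varphi(g-e_2)
\]
and using \eqref{g0}, we obtain \eqref{vapprox}. The field $\bar u+v$ is divergence-free, so the usual $H^3$ estimate for \eqref{full} gives
\[
\frac d{dt}\|\sigma\|_{H^3}^2+2\|\La^{1/2}\sigma\|_{H^3}^2\le CA\|\sigma\|_{H^3}^2+o(1).
\]
Together with \eqref{split}, this proves \eqref{H3}.

Equation \eqref{full} has the form \eqref{sigma} with
\[
f=-r-\bar u\cdot\na\sigma-v\cdot\na\theta^1+\pa_1\theta^0\,e_1\cdot\PP(\sigma e_2)-\big(v+\PP(\sigma e_2)\big)\cdot\na\theta^0.
\]
The first four terms are $o(1)$ in $L^2$. Up to another such error, the last term equals $\na\theta^0\cdot\PP(\sigma(g-e_2))$. We split $\sigma(g-e_2)=f_1+f_2$, with $f_1$ supported in $|x|\le G$ and $f_2$ supported in $|x|>G$. By \eqref{g0}, $\|f_1\|_2=o(1)$. We have $\|f_2\|_2\le C$, and the kernel of $\PP$ is $O(|x|^{-2})$, so $|\PP f_2|\le C/G$ for $|x|\le G^{1/2}$. Hence
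\[
\|\na\theta^0\cdot\PP(f_1+f_2)\|_2\le o(1)+CAG^{-1/2}+C\sup_{|x|\ge G^{1/2}}|\na\theta^0|=o(1).
\]
This proves (2) and completes the proof of Proposition~\ref{background}.

\begin{thebibliography}{99}
\bibitem{ACIL} E. Abdo, P. Constantin, M. Ignatova, Q. Lin, \emph{Electroconvection in a magnetic field}, arXiv:2508.07439.
\bibitem{ACILN} E. Abdo, P. Constantin, M. Ignatova, Q. Lin, Q.-H. Nguyen, \emph{Global regularity for electroconvection in porous media}, arXiv:2612.13998.
\bibitem{AI} E. Abdo, M. Ignatova, \emph{On electroconvection in porous media}, arXiv:2204.00689.
\bibitem{AN} S. Agmon, L. Nirenberg, \emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}, Comm. Pure Appl. Math. 20 (1967), 207--229.
\bibitem{ABC} D. Albritton, E. Bru\'e, M. Colombo, \emph{Non-uniqueness of Leray solutions of the forced Navier-Stokes equations}, Ann. of Math. 196 (2022), 415--455.
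\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{CCGO} \'A. Castro, D. C\'ordoba, F. Gancedo, R. Orive, \emph{Incompressible flow in porous media with fractional diffusion}, Nonlinearity 22 (2009), 1791--1815.
\bibitem{CLY} Z. Chen, S. Liu, Z. Yin, \emph{Uniqueness and non-uniqueness of smooth solutions to the incompressible Navier-Stokes equations in critical Besov spaces $\dot B^{-1}_{\infty,q}$}, arXiv:2611.25612.
\bibitem{CP} M. P. Coiculescu, S. Palasek, \emph{Non-uniqueness of smooth solutions of the Navier-Stokes equations from critical data}, arXiv:2503.14699.
\bibitem{CEIV} P. Constantin, T. Elgindi, M. Ignatova, V. Vicol, \emph{On some electroconvection models}, J. Nonlinear Sci. 27 (2017), 197--211.
\bibitem{CW} P. Constantin, J. Wu, \emph{Regularity of H\"older continuous solutions of the supercritical quasi-geostrophic equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008), 1103--1110.
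\bibitem{CFG} D. C\'ordoba, D. Faraco, F. Gancedo, \emph{Lack of uniqueness for weak solutions of the incompressible porous media equation}, Arch. Ration. Mech. Anal. 200 (2011), 725--746.
\bibitem{CMZ} D. C\'ordoba, L. Mart\'inez-Zoroa, \emph{Finite time singularities of smooth solutions for the 2D incompressible porous media (IPM) equation with a smooth source}, preprint, 2024.
\bibitem{F} M. Fujii, \emph{Sharp non-uniqueness for the Navier-Stokes equations in scaling critical spaces}, arXiv:2602.19846.
\bibitem{HQSZ} T. Y. Hou, X. Qin, P. Song, W. Zhang, \emph{A viscous cascade construction of nonunique Leray-Hopf solutions to the unforced 3D Navier-Stokes equations}, arXiv:2611.06117.
\bibitem{HWY} T. Y. Hou, Y. Wang, C. Yang, \emph{Nonuniqueness of Leray-Hopf solutions to the unforced incompressible 3D Navier-Stokes equation}, arXiv:2509.25116.
\bibitem{JS} H. Jia, V. \v Sver\'ak, \emph{Are the incompressible 3d Navier-Stokes equations locally ill-posed in the natural energy space?}, J. Funct. Anal. 268 (2015), 3734--3766.
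\bibitem{KP} T. Kato, G. Ponce, \emph{Commutator estimates and the Euler and Navier-Stokes equations}, Comm. Pure Appl. Math. 41 (1988), 891--907.
\bibitem{MS} F. Mengual, M. Solera, \emph{Sharp nonuniqueness for the forced 2D Navier-Stokes and dissipative SQG equations}, arXiv:2601.00331.
\bibitem{WZ} H. Wang, Z. Zhang, \emph{A frequency localized maximum principle applied to the 2D quasi-geostrophic equation}, Comm. Math. Phys. 301 (2011), 105--129.
\end{thebibliography}

\end{document}
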